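\documentclass[12pt]{article}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{natbib}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newcommand{\TP}{\mathrm{TP}_2}
\newcommand{\Rp}{\mathbb{R}^+}

\begin{document}

\title{{\bf\Large On Total Positivity in the Bomber Problem Using a Maximum Principle}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the Bomber Problem an aircraft rations an amount $x$ of ammunition among enemies who arrive as a Poisson process, so as to maximize its probability $P(x,t)$ of surviving for time $t$. For continuous $x$ and $t$, Bartroff, Goldstein, Rinott and Samuel-Cahn proved that $P$ is totally positive of order 2 ($\TP$) when the chance of surviving one encounter is log-concave in the amount fired. They deduced property [A]: the optimal amount to fire decreases in $t$. We give a one-page proof that works on $P$ itself. At a point where the $\TP$ inequality fails most, differentiating in time gives one inequality, and exchanging two optimal decisions gives its opposite. No theory of total positivity is needed, and the $\TP$ property is never carried through a sequence of approximations. The argument also gives [A] for the Fighter Problem whenever the Fighter is not invincible.
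\end{abstract}

\section{Introduction}

The words increasing and decreasing are used in the weak sense, and $\Rp=[0,\infty)$. An aircraft carrying an amount $x$ of ammunition has time $t$ left to fly, and meets enemies at the points of a Poisson process of rate one. If it fires an amount $y$ at an enemy, it survives that encounter with probability $a(y)\in[0,1]$. The Bomber Problem is to maximize the probability of completing the flight. Write $K(x,t)$ for the least optimal amount to fire at an enemy met in state $(x,t)$. Work on the problem has centered on three properties:
\begin{itemize}
\item[] [A]: $K(x,t)$ decreases with $t$.
\item[] [B]: $K(x,t)$ increases with $x$.
\item[] [C]: $x-K(x,t)$ increases with $x$.
\end{itemize}

The problem is due to \citet{KB}, who derived [A] from [B] for discrete ammunition. In that setting \citet{Samuel} proved [A] and [C] outright, and \citet{SY} studied several discrete and continuous versions. When ammunition and time are both continuous, [A] and [C] were proved by \citet{BGRS}. \citet{Weber} surveys the subject, and \citet{Kam} shows that [B] can fail when both variables are discrete.

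Conditioning on the first encounter shows that the optimal survival probability satisfies
\begin{equation}\label{P}
P(x,t)=e^{-t}+\int_0^t (a\star P)(x,s)\,e^{-(t-s)}\,ds \qquad \text{for } x,t\in\Rp,
\end{equation}
where
$$
(a\star Q)(x,t)=\sup_{0\le y\le x}a(y)Q(x-y,t).
$$
Then $K(x,t)$ is the least maximizer of $a(y)P(x-y,t)$ over $y\in[0,x]$.

A nonnegative function $Q$ is $\TP$ if
$$
Q(x',t)Q(x,t')\le Q(x,t)Q(x',t') \qquad\text{for all } x\le x' \text{ and } t\le t'.
$$
The function $a$, which is allowed to vanish, is \emph{log-concave} if $a(\theta p+(1-\theta)q)\ge a(p)^\theta a(q)^{1-\theta}$ for $0<\theta<1$. Multiplying this by the same inequality for $1-\theta$ gives the only form we use:
\begin{equation}\label{lc}
a(p)a(q)\le a(r)a(s) \qquad\text{if } r,s\in[p,q] \text{ and } r+s=p+q.
\end{equation}

Our aim is a simpler proof of the main theorem of \citet{BGRS} and of its consequence [A], which are their Theorems 1.1 and 1.2. They take $a$ to be increasing and uniformly continuous, so the following statements contain theirs.

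\begin{theorem}\label{main}
Suppose $a:\Rp\to[0,1]$ is continuous and log-concave. Then \eqref{P} has exactly one bounded solution $P$. This solution takes values in $[0,1]$ and is continuous and $\TP$.
\end{theorem}

\begin{theorem}\label{thmA}
Under the same hypotheses, the Bomber has property {\rm [A]}.
\end{theorem}

In the related Fighter Problem, $a(y)$ is the probability of destroying the enemy, and an enemy who escapes returns fire and misses with probability $u$. The Fighter thus survives an encounter with probability $c(y)=u+(1-u)a(y)$. The largest expected number of enemies it can destroy satisfies
\begin{equation}\label{N}
N(x,t)=\int_0^t\sup_{0\le y\le x}\{a(y)+c(y)N(x-y,t-s)\}\,e^{-s}\,ds,
\end{equation}
and $K(x,t)$ is now the least maximizer of $a(y)+c(y)N(x-y,t)$. Property [A] was proved for $u=0$ by \citet{BGRS}, and for $u\in\{0,1\}$ with discrete ammunition by \citet{BS}. \citet{Weber} lists it as unresolved for the general Fighter. Our proof has the following by-product.

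\begin{theorem}\label{thmF}
Suppose $0\le u<1$, $a:\Rp\to[0,1]$ is continuous and increasing, and $c$ is log-concave, as it is whenever $a$ is concave. Then the Fighter has property {\rm [A]}.
\end{theorem}

The earlier proofs of the $\TP$ property that we know are inductions, either on a discrete variable of the model or, in \citet{BGRS}, on the index of an approximating sequence. We instead examine the solution at a single point where the inequality fails most. This device is borrowed from maximum principles for partial differential equations, such as the concavity principle of \citet{Kor}. The exchange of decisions made at that point descends from the use of [C] in the discrete proofs; see \citet{Samuel} and \citet[Section~5]{BS}. Obtaining existence from a contraction was suggested by Weber \citep[p.~431]{SY} and carried out by \citet{BGRS}.

Sections~\ref{sec:exist} and~\ref{sec:bomber} prove Theorems~\ref{main} and~\ref{thmA}, using only calculus and Banach's theorem that a contraction of a nonempty complete metric space has a fixed point. Section~\ref{sec:fighter}, which they do not depend on, treats the Fighter. Section~\ref{sec:disc} compares the proof with the original one.

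\section{Existence, uniqueness, and continuity}\label{sec:exist}

\begin{lemma}\label{exist}
If $a:\Rp\to[0,1]$ is continuous, then \eqref{P} has exactly one bounded solution $P$. It is continuous, and $e^{-t}\le P(x,t)\le1$.
\end{lemma}

\begin{proof}
Fix $T>0$ and let $\|\cdot\|$ be the supremum norm on $D=[0,T]^2$. Let $\mathcal GQ$ be the right side of \eqref{P} with $Q$ in place of $P$. Since $0\le a\le1$, we have $\|a\star Q_1-a\star Q_2\|\le\|Q_1-Q_2\|$, and therefore
\begin{equation}\label{contr}
\|\mathcal GQ_1-\mathcal GQ_2\|\le(1-e^{-T})\,\|Q_1-Q_2\|
\end{equation}
for all bounded $Q_1,Q_2$ for which the integrals are defined. In particular, any two bounded solutions agree on $D$.

If $Q:D\to[0,1]$ is continuous, then so is
$$
(a\star Q)(x,t)=\max_{0\le\theta\le1}a(\theta x)Q(x-\theta x,t),
$$
because the expression being maximized is uniformly continuous on $[0,1]\times D$. Hence $\mathcal GQ$ is continuous and $e^{-t}\le\mathcal GQ\le1$. So $\mathcal G$ is a contraction of the complete space of continuous functions $D\to[0,1]$, and has a fixed point. By uniqueness the fixed points for different $T$ agree where they overlap, and together they define $P$.
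\end{proof}

\section{The Bomber}\label{sec:bomber}

\begin{proof}[Proof of Theorem~\ref{main}]
After Lemma~\ref{exist}, only the $\TP$ property remains. Put $H=a\star P$ and $h=H/P$. As $H$ is continuous, we may differentiate \eqref{P} to get $\partial_tP=H-P$, that is,
\begin{equation}\label{ode}
\partial_t\log P=h-1.
\end{equation}

Suppose $P$ is not $\TP$. Then for some $T$ the ratio
$$
R(x,x',t,t')=\frac{P(x',t)P(x,t')}{P(x,t)P(x',t')}
$$
exceeds $1$ somewhere on the compact set
$$
S=\{(x,x',t,t'):\ 0\le x\le x'\le T,\ \ 0\le t\le t'\le T\}.
$$
Choose $\varepsilon>0$ so small that $\log R-\varepsilon t'$ has a positive maximum on $S$. Fix a point $(x,x',t,t')$ attaining it, and let $\rho$ be the value of $R$ there. Then $\rho>1$, which forces $t<t'$.

\medskip
\noindent\emph{Step 1: vary the times.}
We can lower $t'$ without leaving $S$, so the derivative of $\log R-\varepsilon t'$ in $t'$ is nonnegative at our point. If $t>0$, the same is true of the derivative in $t$. By \eqref{ode}, these two facts say that
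$$
h(x,t')\ge h(x',t')+\varepsilon \qquad\text{and}\qquad h(x',t)\ge h(x,t).
$$
The second inequality also holds if $t=0$, since $h(x,0)=\max_{[0,x]}a$ increases with $x$. The first shows that $a$ is positive somewhere in $[0,x]$, so $h(x',t)>0$. It follows that $h(x',t)h(x,t')>h(x,t)h(x',t')$. Multiplying by $P(x',t)P(x,t')=\rho P(x,t)P(x',t')$ gives
\begin{equation}\label{big}
H(x',t)H(x,t')>\rho\,H(x,t)H(x',t').
\end{equation}

\medskip
\noindent\emph{Step 2: exchange the decisions.}
Let $w\in[0,x']$ and $v\in[0,x]$ be optimal amounts to hold back in states $(x',t)$ and $(x,t')$, so that
$$
H(x',t)H(x,t')=a(x'-w)\,a(x-v)\,P(w,t)\,P(v,t').
$$
If $v\le w$, then $(v,w,t,t')\in S$, and maximality gives $R(v,w,t,t')\le\rho$. The product is then at most
$$
\rho\,\big[a(x-v)P(v,t)\big]\,\big[a(x'-w)P(w,t')\big].
$$
If $w<v$, then $a(x-v)a(x'-w)\le a(x-w)a(x'-v)$ by \eqref{lc}. The product is then at most
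$$
\big[a(x-w)P(w,t)\big]\,\big[a(x'-v)P(v,t')\big].
$$
In either case the first bracket is at most $H(x,t)$ and the second is at most $H(x',t')$. Since $\rho>1$, we obtain
\begin{equation}\label{small}
H(x',t)H(x,t')\le\rho\,H(x,t)H(x',t'),
\end{equation}
which contradicts \eqref{big}.
\end{proof}

The passage from $\TP$ to [A] is the usual one, going back to \citet{Samuel}.

\begin{proof}[Proof of Theorem~\ref{thmA}]
Let $t<t'$, $k=K(x,t)$ and $k<y\le x$. The optimality of $k$ and Theorem~\ref{main} give
$$
a(y)P(x-y,t)\le a(k)P(x-k,t)
\qquad\text{and}\qquad
\frac{P(x-y,t')}{P(x-y,t)}\le\frac{P(x-k,t')}{P(x-k,t)}.
$$
Their product is $a(y)P(x-y,t')\le a(k)P(x-k,t')$. So no $y>k$ is the least maximizer at time $t'$, and $K(x,t')\le k$.
\end{proof}

\section{The Fighter}\label{sec:fighter}

An affine change of the unknown turns the Fighter's equation into the Bomber's with a constant added, and the same two steps then apply.

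\begin{proof}[Proof of Theorem~\ref{thmF}]
As $0\le c\le1$, the operator on the right of \eqref{N} satisfies \eqref{contr}. It preserves the closed set of continuous nonnegative functions on $[0,T]^2$ that increase in $t$. So, as in Lemma~\ref{exist}, equation \eqref{N} has exactly one locally bounded solution $N$, and $N$ is continuous, nonnegative and increasing in $t$.

Put $b=1-u>0$, $M=1+bN$ and $H=c\star M$. From $ba=c-u$ we get
$$
b\,\{a(y)+c(y)N(x-y,t)\}=c(y)M(x-y,t)-u .
$$
Thus $K(x,t)$ is the least maximizer of $c(y)M(x-y,t)$, and by the proof of Theorem~\ref{thmA} it suffices to show that $M$ is $\TP$. Replacing $s$ by $t-s$ in \eqref{N} and differentiating gives $\partial_tM=H+b-M$. Hence $\partial_t\log M=h-1$, where $h=(H+b)/M$ is positive and $h(x,0)=c(x)+b$ increases with $x$.

Suppose $M$ is not $\TP$, and choose $(x,x',t,t')$ and $\rho>1$ as in Section~\ref{sec:bomber}, with $M$ in place of $P$. Let $H_{00},H_{10},H_{01},H_{11}$ be the values of $H$ at $(x,t)$, $(x',t)$, $(x,t')$, $(x',t')$. Step~1 gives \eqref{big} for $H+b$. Step~2, with $c$ in place of $a$, gives \eqref{small} for $H$. That is,
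\begin{align}
(H_{10}+b)(H_{01}+b)&>\rho\,(H_{00}+b)(H_{11}+b),\label{Fbig}\\
H_{10}H_{01}&\le\rho\,H_{00}H_{11}.\label{Fsmall}
\end{align}

We finish by adapting the computation in \citet[Lemma~3.5]{BGRS}. The function $H(x,t)=\max_{0\le v\le x}c(x-v)M(v,t)$ increases in both variables, so $(H_{11}-H_{10})(H_{11}-H_{01})\ge0$. Together with \eqref{Fsmall} this yields
$$
H_{11}(H_{10}+H_{01})\le H_{11}(H_{11}+\rho H_{00}).
$$
Hence $H_{10}+H_{01}\le\rho(H_{00}+H_{11})$; this holds also when $H_{11}=0$, since all four values then vanish. Adding $b$ times this inequality, and $b^2\le\rho b^2$, to \eqref{Fsmall} contradicts \eqref{Fbig}.
\end{proof}

\section{Discussion}\label{sec:disc}

The proof of Theorem~\ref{main} in \citet{BGRS} shows that every term of a sequence converging to $e^tP$ is $\TP$. This takes four preservation results, their Lemmas 3.2--3.5. The first shows that the iterates stay monotone. The second shows that sup-convolution preserves $\TP$, by applying the composition formula of \citet{Karlin} to $L^p$ norms and letting $p\to\infty$. The third shows that integration in time preserves $\TP$, by the composition formula again. The fourth shows that adding $1$ to a monotone $\TP$ function preserves $\TP$.

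The proof in Section~\ref{sec:bomber} uses none of these. Maximality of $\rho$ does the work of the induction hypothesis, so the $\TP$ argument needs no sequence and no limit. The sup-convolution enters through one comparison of two decisions. The lemmas on monotonicity, integration and adding $1$ are replaced by the signs of two derivatives. For existence, leaving \eqref{P} unscaled makes the operator a contraction on all of $[0,T]^2$ at once, so the convergence need not be extended from one time interval to the next.

Property [B] is not settled by this argument. Step~1 uses the fact that \eqref{P} prescribes the derivative of $P$ in $t$. Property [B] compares states having the same $t$, and \eqref{P} prescribes no derivative in $x$.

\begin{thebibliography}{9}

\bibitem[Bartroff et~al.(2010)]{BGRS}
Bartroff, J., Goldstein, L., Rinott, Y. and Samuel-Cahn, E. (2010).
On optimal allocation of a continuous resource using an iterative approach and total positivity.
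\emph{Adv. Appl. Probab.} 42, 795--815. arXiv:1103.0308.

\bibitem[Bartroff and Samuel-Cahn(2011)]{BS}
Bartroff, J. and Samuel-Cahn, E. (2011).
The fighter problem: optimal allocation of a discrete commodity.
\emph{Adv. Appl. Probab.} 43, 121--130. arXiv:1107.5066.

\bibitem[Kamihigashi(2017)]{Kam}
Kamihigashi, T. (2017).
41 counterexamples to property (B) of the discrete time bomber problem.
\emph{Ann. Oper. Res.} 248, 579--588.

\bibitem[Karlin(1968)]{Karlin}
Karlin, S. (1968).
\emph{Total Positivity}, Vol.~I. Stanford University Press.

\bibitem[Klinger and Brown(1968)]{KB}
Klinger, A. and Brown, T.~A. (1968).
Allocating unreliable units to random demands.
In \emph{Stochastic Optimization and Control} (H.~Karreman, ed.), 173--209. Wiley.

\bibitem[Korevaar(1983)]{Kor}
Korevaar, N.~J. (1983).
Convex solutions to nonlinear elliptic and parabolic boundary value problems.
\emph{Indiana Univ. Math. J.} 32, 603--614.

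\bibitem[Samuel(1970)]{Samuel}
Samuel, E. (1970).
On some problems in operations research.
\emph{J. Appl. Probab.} 7, 157--164.

\bibitem[Simons and Yao(1990)]{SY}
Simons, G. and Yao, Y.-C. (1990).
Some results on the bomber problem.
\emph{Adv. Appl. Probab.} 22, 412--432.

\bibitem[Weber(2013)]{Weber}
Weber, R. (2013).
ABCs of the bomber problem and its relatives.
\emph{Ann. Oper. Res.} 208, 187--208.

\end{thebibliography}

\end{document}
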